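\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\load}{\operatorname{load}}

\title{Maintaining a $(\Delta+1)$-Coloring on One-Pass Dynamic Streams\\ in Near-Linear Space and Constant Update Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $n$-node graph of maximum degree $\Delta$, given as a stream of edge insertions and deletions, can be colored with $\Delta+1$ colors in $\Ot(n)$ space [Assadi, Chen and Khanna, SODA'19]. Such a coloring can also be maintained in constant amortized time per update [Bhattacharya et al., TALG'22; Henzinger and Peng, TALG'22]. The streaming algorithm computes its coloring after the stream has ended, and the dynamic algorithms store every edge.

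We show that the two bounds can be achieved together. Our algorithm uses $\Ot(n)$ bits and $O(1)$ expected amortized time per update, and with high probability it holds an explicit proper $(\Delta+1)$-coloring after each of polynomially many updates. It assumes an oblivious adversary, which is known to be necessary in this much space. If no bound on the degrees is given, we maintain a coloring with one color more than the \emph{current} maximum degree, in $\Ot(n)$ space and polylogarithmic expected amortized time. For $\Delta=\sqrt n$, earlier methods need either about $n^{3/2}$ space or about $\sqrt n$ time per update.
\end{abstract}

\tableofcontents

\section{Introduction}

Coloring a graph of maximum degree $\Delta$ with $\Delta+1$ colors is easy if the graph never changes and fits in memory. Both assumptions have been removed, but separately. Work on \emph{dynamic algorithms} has shown how to restore the coloring in constant amortized time after an edge insertion or deletion~\cite{BGKLS,HP}. Work on \emph{data streams} has shown how to find the coloring with memory near-linear in the number of nodes, however many edges there are~\cite{ACK,AY}.

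A graph that is both large and changing calls for both guarantees, and the two sets of tools do not fit together in an obvious way. When a dynamic algorithm recolors a node, it draws new random bits and looks at the neighbors of the node. A streaming algorithm has discarded almost all of these neighbors, according to random bits that it fixed at the start. As far as we know, it has been open whether a $(\Delta+1)$-coloring can be maintained in near-linear space with even polylogarithmic update time. We show that it can, with constant update time.

\subsection{Problem definition}

\paragraph{Our Model.} The input is a simple undirected graph on the node set $V=[n]=\{1,\dots,n\}$, initially without edges. A coloring is \emph{proper} if adjacent nodes have different colors. The data structure supports four operations.
\begin{itemize}
\item {\sc Initialize}$(V,\Delta)$: Set up the structure, given the promise that no degree will exceed $\Delta$.
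\item {\sc Insert}$(u,v)$: Add the edge $(u,v)$, which is currently absent.
\item {\sc Delete}$(u,v)$: Remove the edge $(u,v)$, which is currently present.
\item {\sc QueryColor}$(v)$: Return the color of $v$. Between two updates, the answers must agree with one proper coloring $V\to[\Delta+1]$.
\end{itemize}
Each update is seen once. The algorithm has no other access to the graph, and all its memory counts towards its space, including any random bits that it keeps. We use a word RAM with $\Theta(\log n)$-bit words that can draw a uniform random integer in constant time. The coloring is \emph{explicit} if it is stored in one array, which the algorithm brings up to date after every update.

\paragraph{Our goal.} We want the space of the streaming algorithms and the update time of the dynamic algorithms, without using any additional color.

\subsection{Our Results}

\paragraph{Notation.} The symbol $\Ot(\cdot)$ hides factors polynomial in $\log n$. We fix any constant $\lambda\ge1$ and consider streams of $T=\lceil n^\lambda\rceil$ updates.

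\begin{theorem}\label{th:main}
There is a randomized algorithm that, given $\Delta$, uses $\Ot(n)$ bits of space and maintains an explicit coloring $V\to[\Delta+1]$. For every fixed stream of $T$ updates, with probability at least $1-n^{-\lambda}$ the coloring is proper after every update. For every $t\le T$, the expected time for the initialization and the first $t$ updates is $\Ot(n)+O(t)$.
\end{theorem}

The color array alone has $n$ entries, so the space is optimal up to polylogarithmic factors. For $\Delta\ge\log^{20}n$ the algorithm also changes few colors: the expected amortized number of changes per update is $\Ot(1/\Delta)$. We have not optimized the powers of $\log n$.

\paragraph{Oblivious Adversary.} The stream must not depend on the random choices of the algorithm. This restriction cannot be lifted. Chakrabarti, Ghosh and Stoeckl~\cite{CGS} proved that against an adversary who sees the colorings, $O(\Delta)$ colors require $\Omega(n\Delta)$ space in general, even without deletions. Their bound also rules out deterministic algorithms.

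\paragraph{$\bullet$ Unknown maximum degree.} Our second result needs no promise on the degrees. Let $\Delta_t$ be the maximum degree after $t$ updates.

\begin{theorem}\label{th:unknown}
There is a randomized algorithm that uses $\Ot(n)$ bits of space and answers {\sc QueryColor} in $O(1)$ worst-case time. For every fixed stream of $T$ updates, with probability at least $1-n^{-\lambda}$ its answers form a proper coloring $V\to[\Delta_t+1]$ at every time $t$. The expected time for the initialization and the first $t$ updates is $\Ot(n+t)$.
\end{theorem}

Here the coloring is not explicit in the above sense. It is one of $O(\log n)$ arrays, and $\Delta_t$ determines which.

\subsection{Previous work}

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
 & Space & Amortized update time\\
\midrule
Bhattacharya et al.~\cite{BCHN} & all edges & $O(\log\Delta)$\\
Bhattacharya et al.~\cite{BGKLS}, Henzinger and Peng~\cite{HP} & all edges & $O(1)$\\
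Sampled lists~\cite{ACK,AY} with recomputation & $\Ot(n)$ & $\Ot(n/\Delta)$\\
Theorem~\ref{th:main} & $\Ot(n)$ & $O(1)$\\
\bottomrule
\end{tabular}
\caption{Maintaining a $(\Delta+1)$-coloring against an oblivious adversary. Times are in expectation.}\label{tab}
\end{table}

Table~\ref{tab} lists the closest results. The time bound of~\cite{BGKLS} also holds with high probability, which we do not claim for ours. Against an adaptive adversary, the update time was recently reduced to $\Ot(\sqrt n)$ by Gil and Halld\'orsson~\cite{GH} and by Assadi and Yazdanyar~\cite{AYadaptive}. Haeupler and Paramonov~\cite{HaP} maintain sampled color lists against an adaptive adversary, and obtain $O(\Delta/\epsilon)$ colors in $\Ot(n^{1/2+\epsilon})$ amortized time. All these dynamic algorithms have access to the whole graph.

In streams, Assadi, Chen and Khanna~\cite{ACK} proved that $O(\log n)$ random colors per node suffice for a $(\Delta+1)$-coloring. Only the edges whose endpoints have intersecting lists then need to be kept. Assadi and Yazdanyar~\cite{AY} showed that a greedy algorithm finds such a coloring if the lists may have different lengths, polylogarithmic on average. Neither paper maintains a coloring. The third row of the table is what one gets by recoloring from scratch, in $\Ot(n)$ time, whenever an edge between intersecting lists arrives. This happens with probability $\Ot(1/\Delta)$ per update.

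Near-linear space and polylogarithmic update time have been achieved together for connectivity~\cite{GKKT} and for approximate densest subgraph~\cite{BHNT}.

\subsection{Overview of our techniques}

\paragraph{Local repair.} Every node gets a random \emph{level}, equal to $i$ with probability about $2^{-i}$. A node of level $i$ gets random lists of about $2^i\log n$ colors, a dyadic form of the asymmetric lists of~\cite{AY}. A node that needs a new color may take one that no neighbor holds, or one held by a single neighbor of higher level, which is then recolored in turn. This rule, and the counting argument behind it, come from~\cite{BCHN}. It has been combined with random ranks in~\cite{HP} and with a random set of nodes in~\cite{GH}. An $\Omega(2^{-i})$ fraction of all colors qualify, so a \emph{fresh} list contains one of them. The chain of recolorings has length $O(\log n)$.

\paragraph{Keeping the lists fresh.} The main difficulty is that a list is fresh only once. After a node has used its list, the colors of its neighbors depend on that list, and the argument above no longer applies. We cannot draw a new list, because the edges that it would need have been discarded. The usual remedy in graph sketching is to reserve independent samples for each stage of a computation~\cite{AGM}. In~\cite{BHNT} this is done for the layers of a dynamic structure, so that each layer is determined by the samples of the earlier layers. But we can afford only polylogarithmically many lists per node, and a node may be recolored polynomially many times.

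We therefore take the layers to be \emph{time scales}, following the binary schedule of Bentley and Saxe~\cite{BS}. (A binary schedule is also used in~\cite{HaP}, there to decide when to draw new lists.) Let $2^k$ be the largest power of two dividing the current time $t$. We roll the coloring back to time $t-2^k$, and repair it for the last $2^k$ updates in one batch, using the $k$th list of each node. The coloring of time $t-2^k$ depends only on lists of index larger than $k$, so the rollback erases all dependence on the $k$th lists. Within the batch, each node is recolored at most once. Hence $O(\log n)$ lists per node remain fresh for the entire stream.

\paragraph{Constant time.} With suitable counters, each recoloring takes polylogarithmic time, and only an $\Ot(1/\Delta)$ fraction of the updates cause any. For large $\Delta$, the bottleneck is then merely to test whether the lists of the two endpoints intersect. We split the colors into polylogarithmically many blocks and confine most nodes to one random block. Such partitions are common when there are spare colors~\cite{BCG}. We have none, so a small fraction of the nodes keep access to all colors and absorb the imbalance between the blocks. Most updates can then be dismissed by comparing two block numbers.

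\subsection{Roadmap}
\begin{itemize}
\item Section~\ref{sec:prelim} defines the levels and lists and proves their basic properties.
\item Section~\ref{sec:repair} describes the sequence of colorings that we maintain.
\item Section~\ref{sec:main} implements it in constant amortized time and proves Theorem~\ref{th:main}.
\item Section~\ref{sec:unknown} proves Theorem~\ref{th:unknown}, and Section~\ref{sec:open} lists open problems.
\end{itemize}

\section{Notations and Preliminaries}\label{sec:prelim}

Let $G_t$ be the graph after $t$ updates, and let $N_t(v)$ and $\deg_t(v)$ be the neighbors and the degree of $v$ in $G_t$. The stream is fixed throughout. Logarithms are to base two, and $n$ is sufficiently large. We set
\[
K=\lceil\log T\rceil,\qquad \gamma=\lceil C\log n\rceil,
\]
where $C$ is a large constant depending on $\lambda$. An event holds \emph{with high probability} if it fails with probability at most $n^{O(\lambda)}e^{-\gamma/256}$. For large $C$, all such events in this paper hold together with probability at least $1-n^{-\lambda}$.

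\subsection{Two known results}

\begin{theorem}[Chernoff bounds]
Let $X$ be a sum of independent random variables with values in $[0,1]$, and let $0<\epsilon\le1$. If $\E[X]\le M$, then $\Pr[X>(1+\epsilon)M]\le e^{-\epsilon^2M/3}$. If $\E[X]\ge M$, then $\Pr[X<(1-\epsilon)M]\le e^{-\epsilon^2M/2}$.
\end{theorem}

The next result is needed only when $\Delta$ is polylogarithmic.

\begin{theorem}[\cite{BGKLS}]\label{th:known}
Against an oblivious adversary, an explicit proper $(\Delta+1)$-coloring can be maintained over any $t$ updates in expected total time $O(n\log n+n\Delta+t)$, using $O(n\log n+n\Delta)$ words of space.
\end{theorem}

\subsection{Levels, ranges and lists}

The construction has two integer parameters: the number of colors $q$, with $2\le q\le4n$, and a number of blocks $B=2^b$. We require that either $b=0$ or $q\ge\gamma B^3$. Let $h=\lceil\log q\rceil$. Split $[q]$ into $B$ \emph{blocks} of size $\lfloor q/B\rfloor$ or $\lceil q/B\rceil$.

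\begin{definition}\label{def:lists}
Each node $v$ makes the following choices, independently of all other nodes.
\begin{enumerate}
\item It draws a \emph{level} $\ell(v)\in\{0,\dots,h\}$ with $\Pr[\ell(v)\ge i]=2^{-i}$ for $0\le i\le h$. Independently, it draws a uniformly random block.
\item It is \emph{local} if $\ell(v)<b$, and \emph{global} otherwise. Its \emph{range} $R(v)$ is its block if it is local, and $[q]$ if it is global.
\item It draws independent \emph{lists} $L_0(v),\dots,L_{K+1}(v)$. If $\gamma2^{\ell(v)}\ge|R(v)|$, each list equals $R(v)$, and we call the lists \emph{full}. Otherwise each list consists of $\gamma2^{\ell(v)}$ independent uniform samples from $R(v)$.
\end{enumerate}
We write $\Lambda(v)=\bigcup_kL_k(v)$ and $\mu=2(K+2)\gamma(h+1)=O(\log^3n)$.
\end{definition}

If $b=0$, all nodes are global. Note that
\begin{equation}\label{eq:level}
\E\big[2^{\ell(v)}\big]=h/2+1\le h+1,\qquad |\Lambda(v)|\le(K+2)\gamma2^{\ell(v)}.
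\end{equation}

\begin{lemma}\label{lm:lists}\
\begin{enumerate}
\item[(a)] For every node $v$ and color $c$, $\Pr[c\in\Lambda(v)]\le\mu/q$. Hence $\E|\Lambda(v)|\le\mu$, and $\Pr[\Lambda(u)\cap\Lambda(v)\ne\emptyset]\le\mu^2/q$ for $u\ne v$.
\item[(b)] With high probability, all lists together have at most $n\mu$ entries, counting repetitions.
\item[(c)] With high probability, for every time $t$, node $v$ with $\deg_t(v)\le q$, and color $c$, at most $2\mu$ nodes $w\in N_t(v)$ have $c\in\Lambda(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Condition on $\ell(v)=i$. If $v$ is global, then $\Pr[c\in L_k(v)]\le\gamma2^i/q$. If $v$ is local, its block contains $c$ with probability $1/B$, and every block has at least $q/(2B)$ colors. So $\Pr[c\in L_k(v)]\le2\gamma2^i/q$. Sum over $k$ and apply~\eqref{eq:level}. The two consequences follow by summing over $c$, as $\Lambda(u)$ and $\Lambda(v)$ are independent.

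(b) Each list of $v$ has at most $qX_v$ entries, where $X_v=\min(\gamma2^{\ell(v)}/q,1)$. The $X_v$ are independent. Their sum has expectation at most $M=n\gamma(h+1)/q$, and $M\ge\gamma/4$. So the sum is at most $2M$ with high probability, and $(K+2)q\cdot2M=n\mu$.

(c) The events $c\in\Lambda(w)$ are independent over $w\in N_t(v)$. By (a), the expected number that occur is at most $\mu$. Apply the Chernoff bound and a union bound over $t$, $v$ and $c$.
\end{proof}

\subsection{Usable colors}

To treat both theorems at once, we let the set of nodes to be colored, and the colors allowed at each node, vary with time.

\begin{definition}\label{def:spec}
A \emph{specification} gives, for each time $t\in\{0,\dots,T\}$, a set $A_t\subseteq V$ of \emph{active} nodes, and for each $v\in A_t$ an integer $d_t(v)$ with
\[
\max(\deg_t(v),\,q/4)\le d_t(v)\le q-1 .
\]
It depends only on the stream, $A_0=V$, and an update changes it only at the two endpoints of the updated edge. If $b>0$, we require $A_t=V$ and $d_t(v)=q-1$ for all $t$ and $v$.

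A partial coloring $\chi$ is \emph{legal at time $t$} if it is proper in $G_t$, and every colored node $v$ is active and has $\chi(v)\in\Lambda(v)\cap[d_t(v)+1]$. It is \emph{complete} if it colors all of $A_t$.
\end{definition}

For Theorem~\ref{th:main}, one may think of $q=\Delta+1$, $A_t=V$ and $d_t(v)=\Delta$.

\begin{definition}\label{def:usable}
The \emph{charge} of a node $w$ to a node $v$ is
\[
a(v,w)=\begin{cases}1&\text{if }\ell(w)\le\ell(v),\\ 1/(16B)&\text{if $v$ is local and $w$ is global},\\ 1/2&\text{otherwise.}\end{cases}
\]
Given a partial coloring $\chi$ of $G_t$, let $\load_v(c)$ be the sum of $a(v,w)$ over the nodes $w\in N_t(v)$ with $\chi(w)=c$. The color $c$ is \emph{usable} for $v$ if $\load_v(c)<1$.
\end{definition}

The next lemma holds for all colorings simultaneously. This is why the levels and blocks, unlike the lists, can be reused freely.

\begin{lemma}\label{lm:usable}
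With high probability over the levels and blocks, the following holds for every time $t$, every $v\in A_t$, and every partial coloring in which each colored node $w$ has a color in $R(w)$. The set $R(v)\cap[d_t(v)+1]$ contains a color usable for $v$. If the lists of $v$ are not full, it contains at least $2^{-\ell(v)-5}|R(v)|$ usable colors.
\end{lemma}

\begin{proof}
Fix $t$ and $v$, and condition on $\ell(v)=i$ and on the block of $v$. An unusable color has load at least one. So the number of unusable colors in $R(v)$ is at most the total charge of the neighbors whose ranges meet $R(v)$. This bound does not depend on the coloring.

\medskip\noindent\textbf{Case 1: $v$ is global.} Write $d=d_t(v)$, and let $Y$ be the number of neighbors of level greater than $i$. The total charge is $\deg_t(v)-Y/2$. So the number of usable colors in $[d+1]$ is at least
\[
d+1-\deg_t(v)+Y/2\ \ge\ 1+Y'/2,\qquad\text{where }Y'=Y+d-\deg_t(v).
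\]
In particular there is one. Suppose that the lists are not full. Then $\gamma2^i<q$, and so $i<h$. Thus $Y'$ stochastically dominates a binomial variable with $d$ trials and success probability $2^{-i-1}$, whose mean is at least $q2^{-i-3}>\gamma/8$. Except with probability $e^{-\gamma/64}$, we have $Y'\ge q2^{-i-4}$, which gives $q2^{-i-5}$ usable colors.

\medskip\noindent\textbf{Case 2: $v$ is local.} Here $b>0$, so $d_t(v)=q-1$ and $q\ge\gamma B^3$. Put $s=q/B$ and $\delta=2^{-i-4}$. Since $i<b$, we have $1/(8B)\le\delta\le1/16$. Let $X$ be the total charge of the local neighbors in the same block as $v$, and let $Z$ be the number of global neighbors. At most $X+Z/(16B)$ colors of $R(v)$ are unusable.

Each neighbor contributes to $X$ independently, with expectation at most
\[
\frac1B\Big((1-2^{-i-1})+\frac12\cdot2^{-i-1}\Big)=\frac{1-4\delta}{B}.
\]
Hence $\E[X]\le(1-4\delta)s$. The Chernoff bound with $\epsilon=\delta$ gives $X\le(1-3\delta)s$, except with probability $e^{-\delta^2s/4}\le e^{-q/(256B^3)}\le e^{-\gamma/256}$. Also $\E[Z]\le s$, so $Z\le2s$ except with probability $e^{-s/3}\le e^{-\gamma/3}$. In that case $Z/(16B)\le\delta s$. Since $s-1\le|R(v)|\le2s$ and $\delta s\ge q/(8B^2)\ge1$, the number of usable colors in $R(v)$ is at least
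\[
(s-1)-(1-3\delta)s-\delta s=2\delta s-1\ \ge\ \delta s\ \ge\ 2^{-i-5}|R(v)|.
\]

A union bound over $t$ and $v$ finishes the proof.
\end{proof}

\section{Maintaining a Coloring from Fixed Lists}\label{sec:repair}

In this section we define the colorings that our algorithms maintain, for an arbitrary specification. We assume for now that usable colors can be found. Sections~\ref{sec:main} and~\ref{sec:unknown} show how to find them without storing the graph.

Call a pair $(\tau,v)$, with $\tau\in[T]$ and $v\in V$, \emph{critical} if one of the following holds.
\begin{itemize}
\item[(C1)] Update $\tau$ inserts an edge $(u,v)$, and $\Lambda(u)\cap\Lambda(v)\ne\emptyset$.
\item[(C2)] We have $v\in A_{\tau-1}\cap A_\tau$, and $\Lambda(v)$ contains a color $c$ with $d_\tau(v)+1<c\le d_{\tau-1}(v)+1$.
\item[(C3)] The node $v$ lies in exactly one of $A_{\tau-1}$ and $A_\tau$.
\end{itemize}
Let $W_t$ be the number of critical pairs with $\tau\le t$. Let $F=h+1$ if $b=0$, and $F=17B(h+1)^2$ otherwise.

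\begin{theorem}\label{th:repair}
With high probability, the procedure of Figure~\ref{fig:update} holds a legal and complete coloring at every time $t\le T$. In every execution, its calls to {\sc Repair} at times $1,\dots,t$ touch at most $(K+1)FW_t$ nodes in total, counted with multiplicity.
\end{theorem}

We first analyze one call to {\sc Repair}, then the sequence of calls, and finally the bookkeeping.

\subsection{The subroutine {\sc Repair}}

For $t\ge1$, let $2^{k(t)}$ be the largest power of two dividing $t$, and let $p(t)=t-2^{k(t)}$. Set $k(0)=K+1$. In binary, $p(t)$ is $t$ with its lowest one cleared. Therefore
\begin{equation}\label{eq:k}
k(p(t))>k(t)\qquad\text{for all }1\le t\le T.
\end{equation}
The subroutine is shown in Figure~\ref{fig:repair}. We say that it \emph{selects} a node in Step~03 and \emph{evicts} nodes in Step~06. It \emph{touches} the nodes of $U$ and the evicted nodes.

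\begin{figure}[ht]
\centerline{\framebox{\begin{minipage}{5.9in}
\begin{tabbing}
01.\ \ \ \= Uncolor every node of $U$, and set $Q\leftarrow U\cap A_t$.\\
02. \> {\sc While} $Q\ne\emptyset$:\\
03. \> \ \ \ \ \ \= Remove from $Q$ a node $v$ of minimum level, breaking ties by identifier.\\
04. \> \> Let $c$ be the smallest color in $L_{k(t)}(v)\cap[d_t(v)+1]$ that is usable for $v$.\\
05. \> \> {\sc If} there is no such color, {\sc Then} fail.\\
06. \> \> Uncolor every $w\in N_t(v)$ with $\chi(w)=c$, and add it to $Q$.\\
07. \> \> Set $\chi(v)\leftarrow c$.
\end{tabbing}
\end{minipage}}}
\caption{{\sc Repair}$(t,\chi,U)$.}\label{fig:repair}
\end{figure}

\begin{lemma}\label{lm:repair}
Suppose that after Step~01 the coloring is legal at time $t$, and its colored nodes are exactly $A_t\setminus U$. Then {\sc Repair} selects each node at most once and touches at most $F|U|$ nodes. Unless it fails, it ends with a legal and complete coloring.
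\end{lemma}

\begin{proof}
After each iteration, the coloring is legal and its colored nodes are exactly $A_t\setminus Q$. This gives the last claim.

Since $\load_v(c)<1$, every node evicted by $v$ has a higher level than $v$. So the levels of the selected nodes never decrease. It follows that a selected node is never evicted afterwards, and no node enters $Q$ twice.

Make each evicted node a child of the node that evicted it. This arranges the touched nodes in a forest whose roots are the nodes of $U$. A global node has at most one child, which is global and of higher level. So its subtree has at most $h+1$ nodes. A local node has at most one local child, again of higher level, and fewer than $16B$ global children. So its subtree has at most $b\le h$ local nodes, and at most $b+16Bb(h+1)\le17B(h+1)^2$ nodes in all.
\end{proof}

\subsection{One list for each time scale}

We now define colorings $\chi_0,\dots,\chi_T$ recursively. Let $\chi_0$ be the result of {\sc Repair}$(0,\chi,V)$, where $\chi$ colors no node. For $\tau>s$, we say that update $\tau$ \emph{marks $v$ for $s$} if one of the following holds.
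\begin{itemize}
\item[(M1)] It inserts an edge $(u,v)$, and $\chi_s$ gives $u$ and $v$ the same color.
\item[(M2)] We have $v\in A_{\tau-1}\cap A_\tau$ and $d_\tau(v)+1<\chi_s(v)\le d_{\tau-1}(v)+1$.
\item[(M3)] The node $v$ lies in exactly one of $A_{\tau-1}$ and $A_\tau$.
\end{itemize}
For $t\ge1$, let $U_t$ be the set of nodes marked for $p(t)$ by the updates $p(t)+1,\dots,t$, and define
\begin{equation}\label{eq:chi}
\chi_t=\text{\sc Repair}\big(t,\chi_{p(t)},U_t\big).
\end{equation}
If this call fails, or if $\chi_{p(t)}$ is undefined, then $\chi_t$ is undefined.

The marks refer to $\chi_s$ and not to the sets $\Lambda(v)$. This matters, because $\Lambda(v)$ depends on all the lists of $v$, and $U_t$ must be independent of the lists that are about to be used.

\begin{lemma}\label{lm:legal}
Whenever $\chi_t$ is defined, it is legal and complete at time $t$. Moreover, $\sum_{t'=1}^{t}|U_{t'}|\le(K+1)W_t$, where the sum ranges over the calls that are made.
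\end{lemma}

\begin{proof}
We check the hypothesis of Lemma~\ref{lm:repair} by induction on $t$. It is clear for $t=0$. Let $s=p(t)$ and $v\notin U_t$. By (M3), $v$ is active at all times from $s$ to $t$ or at none. In the first case, $v$ is colored in $\chi_s$ with $\chi_s(v)\le d_s(v)+1$, and (M2) shows that $\chi_s(v)\le d_t(v)+1$. In the second case, $v$ is uncolored. Now take an edge of $G_t$ between two colored nodes outside $U_t$. Either it belongs to $G_s$, or it was inserted after time $s$ without triggering (M1). In both cases its endpoints have different colors. This proves the first claim.

Since $\chi_s(v)\in\Lambda(v)$ for every colored node, update $\tau$ can mark $v$ only if $(\tau,v)$ is critical. For each $k\in\{0,\dots,K\}$, the intervals $(p(t'),t']$ with $k(t')=k$ are disjoint. So each critical pair contributes to at most $K+1$ of the sets $U_{t'}$.
\end{proof}

\begin{lemma}\label{lm:indep}
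Fix the levels and blocks. Then $\chi_t$, including whether it is defined, is determined by the lists $L_k(\cdot)$ with $k\ge k(t)$. For $t\ge1$, both $\chi_{p(t)}$ and $U_t$ are determined by the lists with $k>k(t)$.
\end{lemma}

\begin{proof}
The call at time $0$ reads only the lists $L_{K+1}(\cdot)$. Let $t\ge1$. By induction and~\eqref{eq:k}, $\chi_{p(t)}$ is determined by the lists with $k>k(t)$. The set $U_t$ is determined by $\chi_{p(t)}$ and the stream. The call in~\eqref{eq:chi} reads no lists other than $L_{k(t)}(\cdot)$.
\end{proof}

\begin{lemma}\label{lm:success}
With high probability, all of $\chi_0,\dots,\chi_T$ are defined.
\end{lemma}

\begin{proof}
Fix levels and blocks for which the conclusion of Lemma~\ref{lm:usable} holds. Fix a time $t$ and a node $v$. We bound the probability that the call at time $t$ is made and fails while processing $v$.

Condition on all lists except the single list $L_{k(t)}(v)$. By Lemma~\ref{lm:indep}, this determines whether the call is made, and its input. The call does not read $L_{k(t)}(v)$ before it selects $v$, and it selects $v$ at most once. So the conditioning also determines whether $v$ is selected, and the partial coloring at that moment. In this coloring every color lies in the range of its node, so Lemma~\ref{lm:usable} applies.

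If the lists of $v$ are full, Step~04 finds a color. Otherwise $L_{k(t)}(v)$ still consists of $\gamma2^{\ell(v)}$ independent uniform samples from $R(v)$. The probability that none of them is a usable color in $[d_t(v)+1]$ is at most
\[
\big(1-2^{-\ell(v)-5}\big)^{\gamma2^{\ell(v)}}\le e^{-\gamma/32}.
\]
Take a union bound over $t$ and $v$.
\end{proof}

\subsection{Rolling back}\label{sec:stack}

\paragraph{Data Structures.} After time $t$, an array $\chi$ holds $\chi_t$. We also keep a stack with one \emph{frame} for each of the times $t,p(t),p(p(t)),\dots,0$, with the frame of $t$ on top. The frame of time $s$ contains two balanced search trees.
\begin{enumerate}
\item A \emph{log} records the previous state (a color, or uncolored) of each node touched by the call at time $s$.
\item A \emph{mark set} contains the nodes marked for $s$ so far.
\end{enumerate}
There are at most $K+2$ frames, so the stack occupies $O(nK)$ words. By searching the logs from the top down, we obtain $\chi_s(v)$ for all frames $s$ in $O(K\log n)$ time.

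\paragraph{Algorithm.} The initialization computes $\chi_0$ and pushes its frame. Figure~\ref{fig:update} shows how an update is handled. If {\sc Repair} fails, the algorithm stops and reports failure.

\begin{figure}[ht]
\centerline{\framebox{\begin{minipage}{5.9in}
\begin{tabbing}
01.\ \ \ \= Apply the update to the stored information about the graph.\\
02. \> {\sc For} each frame $s$, add to its mark set the endpoints that this update marks for $s$.\\
03. \> Pop the top $k(t)$ frames, restoring the states in their logs.\\
04. \> Let $U$ be the mark set of the frame now on top, which keeps its marks.\\
05. \> Run {\sc Repair}$(t,\chi,U)$. Push a frame with its log and an empty mark set.
\end{tabbing}
\end{minipage}}}
\caption{{\sc Update}$(t)$.}\label{fig:update}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{th:repair}]
In binary, $t-1$ is $p(t)$ with its lowest $k(t)$ bits set to one. So after Step~03 the top frame is that of $p(t)$, and the array holds $\chi_{p(t)}$. This frame has been on the stack since time $p(t)$, so its mark set is $U_t$. Hence Step~05 computes~\eqref{eq:chi}. The theorem now follows from Lemmas~\ref{lm:repair}, \ref{lm:legal} and~\ref{lm:success}.
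\end{proof}

\paragraph{Cost of the bookkeeping.} Step~02 takes $O(K\log n)$ time, and has no effect unless the update belongs to a critical pair. Each frame is popped at most once. So Steps~03--05 cost $O(1)$ amortized time per update, plus the following for each touched node: $O(\log n)$ time for the logs and for $Q$, at most one selection, and $O(1)$ changes to the array $\chi$.

\section{Constant Update Time in Near-Linear Space}\label{sec:main}

We now prove Theorem~\ref{th:main}. If $\Delta<\log^{20}n$, then Theorem~\ref{th:known} already uses $\Ot(n)$ space and $\Ot(n)+O(t)$ expected time. So assume $\log^{20}n\le\Delta<n$. We set $q=\Delta+1$, $A_t=V$ and $d_t(v)=\Delta$, and let $B$ be the power of two with
\[
\log^5n\le B<2\log^5n .
\]
Then $\gamma B^3=O(\log^{16}n)$, so $q\ge\gamma B^3$ as required, and $F=O(\log^7n)$. A legal and complete coloring is a proper $(\Delta+1)$-coloring of the whole graph.

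\subsection{Data structures}

Besides the levels, blocks, lists and the stack, we store the following. All sets are balanced search trees.
\begin{enumerate}
\item For each node $v$ and each $c\in\Lambda(v)$, the set $\text{\sc Rivals}[v,c]=\{w\in N_t(v):c\in\Lambda(w)\}$.
\item For each node $v$ and each $c\in\Lambda(v)$, the number $\load_v(c)$, as a multiple of $1/(16B)$.
\item For each node $v$ and each $k$, the set $\text{\sc Usable}[v,k]$ of the colors in $L_k(v)$ that are usable for $v$.
\end{enumerate}
A colored node $w$ always has its color in $\Lambda(w)$, also during a rollback. So every neighbor that contributes to $\load_v(c)$ lies in $\text{\sc Rivals}[v,c]$. Similarly, if $w$ has color $c$, then the neighbors that store a load for $c$ are exactly the nodes of $\text{\sc Rivals}[w,c]$.

The algorithm stops and reports failure if the lists would have more than $n\mu$ entries, or if some set $\text{\sc Rivals}[v,c]$ would exceed $2\mu$ nodes. By Lemma~\ref{lm:lists}, with high probability neither happens. The space is therefore always $O(n\mu^2)=O(n\log^6n)$ words.

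\begin{lemma}\label{lm:ops}
A selection, together with finding the nodes to evict, takes $O(\log^5n)$ time. So does a change to one entry of $\chi$. Steps~01--02 of Figure~\ref{fig:update}, for an edge $(u,v)$, take $O(1)$ time if $u$ and $v$ are local and have different blocks, and $O(2^{\min(\ell(u),\ell(v))}\log^4n)$ time otherwise.
\end{lemma}

\begin{proof}
When $v$ is selected, we take the minimum $c$ of $\text{\sc Usable}[v,k(t)]$ and scan $\text{\sc Rivals}[v,c]$ for the nodes of color $c$. When $w$ gains or loses a color $c$, we visit each $v\in\text{\sc Rivals}[w,c]$, adjust $\load_v(c)$ by $a(v,w)$, and update the $K+2$ sets $\text{\sc Usable}[v,\cdot]$. Both operations take $O(\mu K\log n)=O(\log^5n)$ time.

If $u$ and $v$ are local with different blocks, then $\Lambda(u)\cap\Lambda(v)=\emptyset$. No stored set or load changes, and the update marks no node, so we skip Steps~01--02. Otherwise we compute $\Lambda(u)\cap\Lambda(v)$ by looking up each color of the smaller set in the larger one. For each common color $c$, we update $\text{\sc Rivals}[u,c]$ and $\text{\sc Rivals}[v,c]$, the two loads, and the sets {\sc Usable} of $u$ and $v$. This takes $O(K\log n)$ time per color. Step~02 takes a further $O(K\log n)$. The bound follows from~\eqref{eq:level}.
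\end{proof}

\subsection{Wrapping up: proof of Theorem~\ref{th:main}}

Correctness follows from Theorem~\ref{th:repair}, and the space was bounded above. The initialization draws at most $n\mu$ list entries and selects each node once, so it takes $\Ot(n)$ time. It remains to bound the update time. The estimates below hold whether or not the algorithm eventually reports failure.

\paragraph{Steps 01--02.} Fix an update to an edge $(u,v)$. Let $I$ be the indicator of the event that $u$ and $v$ have the same block, or $v$ is global, or $u$ is global. Each of these three events has probability $1/B$. The first two are independent of $\ell(u)$, and the third is independent of $\ell(v)$. By~\eqref{eq:level},
\[
\E\big[I\cdot2^{\min(\ell(u),\ell(v))}\big]\le\frac{3(h+1)}B .
\]
By Lemma~\ref{lm:ops}, the expected time of the two steps is $O(1+(\log^5n)/B)=O(1)$.

\paragraph{Steps 03--05.} Only (C1) can occur, so $\E[W_t]\le2t\mu^2/q$ by Lemma~\ref{lm:lists}(a). By Theorem~\ref{th:repair}, the expected number of nodes touched up to time $t$ is at most
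\[
(K+1)F\cdot\frac{2t\mu^2}q=O\Big(\frac{t\log^{14}n}{\Delta}\Big).
\]
This also gives the bound on color changes stated after Theorem~\ref{th:main}. Each touched node costs $O(\log^5n)$ time by Lemma~\ref{lm:ops}, including its eventual rollback. Together with the bookkeeping of Section~\ref{sec:stack}, the expected time is $O(t+t(\log^{19}n)/\Delta)=O(t)$. \qed

\section{Extension to an Unknown Maximum Degree}\label{sec:unknown}

We now prove Theorem~\ref{th:unknown}. We run one independent instance for each $D\in\{2,4,\dots,2^{\lceil\log n\rceil}\}$. Instance $D$ will supply the answers whenever $D/2\le\Delta_t<D$. At other times it keeps the nodes of small degree colored, so that it is ready when needed.

\subsection{The specification}

Instance $D$ uses $q=2D$ and $b=0$. Initially all nodes are active. An active node becomes inactive when its degree reaches $2D$. An inactive node becomes active when its degree drops to $D$. For an active node we set
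\[
d_t(v)=\max(\deg_t(v),D/2).
\]
This satisfies Definition~\ref{def:spec}, and it can be maintained with one degree counter per node.

\begin{lemma}\label{lm:critical}
For instance $D$, we have $\E[W_t]=O(t\mu^2/q)$.
\end{lemma}

\begin{proof}
The expected number of pairs of type (C1) is at most $2t\mu^2/q$. A pair $(\tau,v)$ of type (C2) requires that update $\tau$ deletes an edge at $v$, and that $\Lambda(v)$ contains the one color $d_{\tau-1}(v)+1$. By Lemma~\ref{lm:lists}(a), the expected number of such pairs is at most $2t\mu/q$. Each change of status of $v$ comes at least $D$ updates at $v$ after the previous change, or after the start. So there are at most $2t/D=4t/q$ pairs of type (C3).
\end{proof}

\subsection{Recovering the relevant neighbors}

We can no longer store the sets {\sc Rivals}, since they may be very large at inactive nodes. Instead we keep a standard sparse-recovery sketch of the set
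\[
\Gamma_t(v)=\{w\in N_t(v):\Lambda(w)\cap\Lambda(v)\ne\emptyset\}.
\]
Let $m(v)=\min(q,2\mu|\Lambda(v)|)$. The sketch of $v$ has $\gamma$ rows of $2m(v)$ cells. Each row has its own independent universal hash function from $V$ to its cells. A cell stores the number of nodes of $\Gamma_t(v)$ that hash to it, and the sum of their identifiers. To decode the sketch, we list the contents of all cells whose count is one. As before, the algorithm stops if the lists would have more than $n\mu$ entries.

\begin{lemma}\label{lm:sketch}
The sketches occupy $\Ot(n)$ bits and can be updated in $\Ot(1)$ expected time. With high probability, for all $t$ and all $v\in A_t$, decoding returns $\Gamma_t(v)$. A selection, together with finding the nodes to evict, then takes $\Ot(q)$ time.
\end{lemma}

\begin{proof}
The space is $O(\gamma\sum_vm(v))=O(\gamma n\mu^2)$ words. For an update to $(u,v)$, we test whether $\Lambda(u)$ meets $\Lambda(v)$ in time $O(|\Lambda(u)|\log n)$, which is $O(\mu\log n)$ in expectation. If it does, we change one cell in each row at $u$ and at $v$.

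An active node has degree less than $q$. By Lemma~\ref{lm:lists}(c), with high probability $|\Gamma_t(v)|\le m(v)$ for all $t$ and $v\in A_t$. Fix lists for which this holds. The sets $\Gamma_t(v)$ are independent of the hash functions. In each row, a given $w\in\Gamma_t(v)$ is alone in its cell with probability at least $1/2$. So it is missed with probability at most $2^{-\gamma}$, and we take a union bound over $t$, $v$ and $w$. A cell with count one never reports a node outside $\Gamma_t(v)$.

Decoding takes $\Ot(m(v))=\Ot(q)$ time. Every neighbor whose color lies in $\Lambda(v)$ belongs to $\Gamma_t(v)$. So by reading the colors of these at most $q$ nodes, we obtain $\load_v(c)$ for every $c\in\Lambda(v)$, and the nodes to evict.
\end{proof}

\subsection{Wrapping up: proof of Theorem~\ref{th:unknown}}

Each instance runs Figure~\ref{fig:update} with the sketches of Lemma~\ref{lm:sketch}. It stops and reports failure if decoding returns a number of nodes different from $|\Gamma_t(v)|$, which is the sum of the counts in any row. Until it stops, it therefore computes exactly the colorings of Section~\ref{sec:repair}.

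No loads are stored, so a change to the array $\chi$ takes constant time. By Theorem~\ref{th:repair} and Lemma~\ref{lm:critical}, the expected number of nodes touched at times $1,\dots,t$ is $\Ot(t/q)$, and each costs $\Ot(q)$ time. Steps~01--02 take $\Ot(1)$ expected time. At time $0$ the graph has no edges and all loads are zero, so $\chi_0$ can be read off the lists in $\Ot(n)$ time. Summing over the $O(\log n)$ instances gives $\Ot(n)$ space and $\Ot(n+t)$ expected time.

We maintain $\Delta_t$ with a histogram of the degrees. If $\Delta_t=0$, every query returns color $1$. Otherwise we keep a pointer to the array of the instance with $D/2\le\Delta_t<D$. An inactive node of this instance would have degree greater than $D$, so all its nodes are active. With high probability, its coloring is therefore a proper coloring of all of $G_t$, and each node $v$ has color at most
\[
d_t(v)+1=\max(\deg_t(v),D/2)+1\le\Delta_t+1. \qquad\qed
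\]

\section{Open problems}\label{sec:open}

Our time bounds are amortized, and one rollback can recolor many nodes. Can a $(\Delta+1)$-coloring be maintained in $\Ot(n)$ space with polylogarithmic worst-case update time? A second question is whether Theorem~\ref{th:unknown} can be made explicit, for example by keeping the color of every node $v$ at most $\deg_t(v)+1$. Finally, $\Delta$-colorings as in Brooks' theorem can be found in one pass and $\Ot(n)$ space~\cite{AKM}. We do not know whether they can be maintained quickly in that space.

\begin{thebibliography}{99}
\bibitem{AGM} K.~J. Ahn, S.~Guha and A.~McGregor. Analyzing graph structure via linear measurements. In \emph{SODA}, 2012.
\bibitem{ACK} S.~Assadi, Y.~Chen and S.~Khanna. Sublinear algorithms for $(\Delta+1)$ vertex coloring. In \emph{SODA}, 2019.
\bibitem{AKM} S.~Assadi, P.~Kumar and P.~Mittal. Brooks' theorem in graph streams: a single-pass semi-streaming algorithm for $\Delta$-coloring. In \emph{STOC}, 2022.
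\bibitem{AY} S.~Assadi and H.~Yazdanyar. Simple sublinear algorithms for $(\Delta+1)$ vertex coloring via asymmetric palette sparsification. \emph{TheoretiCS}, 2026. Preliminary version in \emph{SOSA}, 2025.
\bibitem{AYadaptive} S.~Assadi and H.~Yazdanyar. Dynamic $(\Delta+1)$ vertex coloring with adaptive adversaries: entropy compression to the rescue. arXiv:2610.38787, 2026.
\bibitem{BS} J.~L. Bentley and J.~B. Saxe. Decomposable searching problems I: static-to-dynamic transformation. \emph{Journal of Algorithms}, 1(4), 1980.
\bibitem{BCG} S.~K. Bera, A.~Chakrabarti and P.~Ghosh. Graph coloring via degeneracy in streaming and other space-conscious models. In \emph{ICALP}, 2020.
\bibitem{BCHN} S.~Bhattacharya, D.~Chakrabarty, M.~Henzinger and D.~Nanongkai. Dynamic algorithms for graph coloring. In \emph{SODA}, 2018.
\bibitem{BGKLS} S.~Bhattacharya, F.~Grandoni, J.~Kulkarni, Q.~C. Liu and S.~Solomon. Fully dynamic $(\Delta+1)$-coloring in $O(1)$ update time. \emph{ACM Transactions on Algorithms}, 18(2), 2022. The statement used here is Theorem~1.2 of arXiv:1910.02063.
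\bibitem{BHNT} S.~Bhattacharya, M.~Henzinger, D.~Nanongkai and C.~E. Tsourakakis. Space- and time-efficient algorithm for maintaining dense subgraphs on one-pass dynamic streams. In \emph{STOC}, 2015.
\bibitem{CGS} A.~Chakrabarti, P.~Ghosh and M.~Stoeckl. Adversarially robust coloring for graph streams. In \emph{ITCS}, 2022.
\bibitem{GKKT} D.~Gibb, B.~Kapron, V.~King and N.~Thorn. Dynamic graph connectivity with improved worst case update time and sublinear space. arXiv:1509.06464, 2015.
\bibitem{GH} Y.~Gil and M.~M. Halld\'orsson. Dynamic $(\Delta+1)$-coloring against an adaptive adversary: faster, simpler, worst-case, and bounded recourse. arXiv:2610.26182, 2026.
\bibitem{HaP} B.~Haeupler and A.~Paramonov. Maintaining random assignments under adversarial dynamics. arXiv:2604.05606, 2026.
\bibitem{HP} M.~Henzinger and P.~Peng. Constant-time dynamic $(\Delta+1)$-coloring. \emph{ACM Transactions on Algorithms}, 18(2), 2022.
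\end{thebibliography}

\end{document}
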